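# Epistemic Church's Thesis is conservative over ZF and over PA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rin and Walsh used an inaccessible cardinal to model Epistemic Church's Thesis (ECT) together with a fragment of the Goodman–Ščedrov epistemic set theory EZF. We prove that all of EZF, together with ECT, is conservative over ZF. We also prove that epistemic arithmetic with ECT is conservative over Peano arithmetic, which Rin and Walsh call the main open technical question about ECT. Finally, this arithmetical theory has the full disjunction and numerical existence properties, and Gödel's translation embeds HA + CT₀ in it faithfully.

## 1. Introduction

### 1.1 The theories

Our modal theories are based on classical quantified S4, with full universal instantiation and Leibniz's law. They are closed under generalization and necessitation, so every axiom, including ECT, may be boxed. Schemas allow modal formulas and parameters.

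Shapiro's epistemic arithmetic EA [Sh] is PA in this logic, with symbols for the primitive recursive functions. Let T and U be Kleene's predicates, written as equations. ECT is the schema

□∀n∃m □φ(n,m) → ∃e □θ(e),

where θ(e) is ∀n∃m∃q ((T(e,n,q) ∧ U(q,m)) ∧ □φ(n,m)). Deleting the boxes in the conclusion gives a weaker schema ECT⁻. Deleting all boxes, for nonmodal φ, gives the intuitionistic Church thesis CT₀.

In set theory we abbreviate:

- Z(y): □∀z (z∉y).
- Suc(y,z): □∀v (v∈z ↔ v∈y ∨ v=y).
- Ind(u): ∃y∈u Z(y) ∧ ∀y∈u ∃z∈u Suc(y,z).

As in [RW], EZF is the theory of Goodman [G90] and Ščedrov [Sc] without choice. Its axioms are:

- **I.** □∀z (z∈x ↔ z∈y) → x=y.
- **II.** ∀x (∀y∈x φ(y) → φ(x)) → ∀x φ(x).
- **III.** □∀x (□∀y∈x φ(y) → φ(x)) → □∀x φ(x).
- **IV.** ∃z □∀u (u∈z ↔ u=x ∨ u=y).
- **V.** ∃y □∀z (z∈y ↔ ∃v∈x z∈v).
- **VI.** ∃y □∀z (z∈y ↔ z∈x ∧ φ(z)).
- **VII.** ∃y □∀z (z∈y ↔ □(z⊆x)).
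- **VIII.** Ind(ω) ∧ ∀u (Ind(u) → ω⊆u).
- **IX.** □∀y∈u ∃z φ → ∃x □∀y∈u ∃z (□(z∈x) ∧ φ).
- **X.** ∀y∈u ∃z φ → ∃x ∀y∈u ∃z∈x φ.

We have named the natural numbers by a constant ω. Our VIII implies the infinity axiom ∃u □Ind(u) of [RW].

In the arXiv text of [RW], the inner box of IX also covers φ. This must be a misplaced parenthesis: taking φ to be (z=0 ∧ ψ) ∨ (z=1 ∧ ¬ψ) would yield ψ → □ψ for every ψ. The other possible repair, with □φ in both hypothesis and conclusion, is an instance of IX above.

In set theory the numerical quantifiers of ECT are bounded by ω, and T and U are expressed through the graphs of primitive recursive functions. Any of the usual definitions of these graphs will do. We use only that the graphs are provably closed under the defining clauses of the functions.

Let Stab(χ) be □∀x∀y (χ → □χ). Let **EZFˢ** be EZF with VI restricted to formulas of the form □φ, plus Stab(x∈y). Stability of identity follows from Leibniz's law. The theory eZF of [RW] consists of I, III–V, VII, infinity, and the instances of VI and X for formulas □φ.

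### 1.2 Previous results

- Flagg [F1] proved EA + ECT consistent. Goodman [G86] simplified the proof.
- Halbach and Horsten [HH] showed that the arithmetical theorems of EA + ECT follow from PA plus uniform reflection for PA. They also proved the disjunction and numerical existence properties for *arithmetical* formulas. Conservativity over PA is posed as a problem in [H, p. 649], [HH, Question 1] and [RW, §12].
- Without Church's thesis, Gödel's translation is faithful in arithmetic [G84, FF] and in set theory [F2].
- Rin and Walsh [RW, Theorem 1.5] proved that eZF + ECT + Stab(x∈y) is consistent with the failure of Stab(x∉y), using an inaccessible cardinal. They ask whether ECT is consistent with an epistemic set theory in which atomic formulas are not stable. They also ask whether their arithmetical model validates exactly true arithmetic.

I know of no later improvement on these results.

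### 1.3 New results

Identity in EZF is intensional. So a sentence σ of ZF is read, as usual, with equality replaced by bisimilarity. Call this translation σ^≈; it is defined in §4.6.

**Theorem A.**

1. For every sentence σ of set theory, EZF + ECT + ¬Stab(x∈y) + ¬Stab(x∉y) proves σ^≈ if and only if ZF proves σ. In particular, this theory is equiconsistent with ZF.
2. If ZF is consistent, so is EZFˢ + ECT + ¬Stab(x∉y).

Part 2 contains the Rin–Walsh theorem, adds the full schemas II, IX and X, and removes the inaccessible. Part 1 also restores full comprehension. The two parts cannot be merged: by the halting-set argument of [RW, §1], EZF + ECT + Stab(x∈y) is inconsistent.

**Theorem B.**

1. For every set Γ of arithmetical sentences, EA + ECT + Γ is conservative over PA + Γ, even though necessitation applies to Γ. In particular, EA + ECT is conservative over PA.
2. An arithmetical sentence is valid in the model of [RW, §8] if and only if it is true.

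These theorems answer the second and third questions of [RW, §12].

**Theorem C.** Let 𝒯 be EA + ECT or EA + ECT⁻, and let φ and ψ be arbitrary modal formulas. If 𝒯 proves the sentence ∃m □φ(m), then it proves φ(m) for some numeral m. If it proves the sentence □φ ∨ □ψ, then it proves φ or it proves ψ.

Gödel's translation A^□ fixes atomic formulas and ⊥, commutes with ∧, ∨ and ∃, and boxes every implication and every universal quantifier.

**Theorem D.** For every arithmetical sentence A, EA + ECT ⊢ A^□ if and only if HA + CT₀ ⊢ A.

Flagg interprets □ by quantifying over all sets of natural numbers, which cannot be done in PA. Our starting point is that ∅, ℕ and the complements of singletons suffice.

## 2. Realizability with few poles

Juxtaposition, or a dot, denotes Kleene application and associates to the left. The expression λx.t denotes an index given by the s-m-n theorem, so it is always defined. A statement t∈X includes the assertion that t is defined. Fix a primitive recursive pairing bijection with ⟨0,0⟩=0, and write p=⟨p₀,p₁⟩.

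For X, Y, D ⊆ ℕ put

X×Y = {⟨x,y⟩ : x∈X, y∈Y},  X⇒Y = {e : ex∈Y for all x∈X},  ⊖_D X = (X⇒D)⇒D.

Let id = λx.x and η = λx.λk.kx, so that η ∈ X⇒⊖_D X. Empty intersections equal ℕ.

Fix a family 𝒫 of subsets of ℕ, called *poles*, that includes

𝒫₀ = {∅, ℕ} ∪ {ℕ∖{k} : k∈ℕ}.

**Lemma 1 (extraction).** If u∈⊖_D X for every nonempty D∈𝒫₀, then u·id ∈ X.

*Proof.* Since id ∈ X⇒ℕ, the application u·id has a value k. Suppose k∉X. Then id ∈ X⇒(ℕ∖{k}), so u·id ∈ ℕ∖{k}, a contradiction. ∎

We take ⊥, ∧, →, ∀, ∃ and □ as primitive. Define ¬φ as φ→⊥ and φ∨ψ as ¬φ→ψ. Suppose that sets [α]_D ⊆ ℕ are given for each pole D and each atomic sentence α with parameters. Following Flagg, define

- |α|_D = ⊖_D [α]_D and |⊥|_D = D;
- |φ∧ψ|_D = |φ|_D × |ψ|_D and |φ→ψ|_D = |φ|_D ⇒ |ψ|_D;
- |□φ|_D = ⊖_D G(φ), where **G(φ) = ⋂_{E∈𝒫} |φ|_E**.

In arithmetic we use *numerical* quantifiers:

|∀x φ|_D = ⋂_n ({n}⇒|φ(n)|_D),  |∃x φ|_D = ⊖_D ⋃_n ({n}×|φ(n)|_D).

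In set theory we use *uniform* quantifiers:

|∀x φ|_D = ⋂_a |φ(a)|_D,  |∃x φ|_D = ⊖_D ⋃_a |φ(a)|_D.

With numerical quantifiers, φ(x₁,…,x_l) is *valid* if some r satisfies r⟨n₁,…,n_l⟩ ∈ G(φ(n₁,…,n_l)) for all n₁,…,n_l. Unlike [RW], we give the realizer the values of the free variables. This is why full EA will be sound. With uniform quantifiers, φ is *valid* if a single r lies in G(φ) for all values of the free variables.

Two families of sets are *equivalent*, written ≡, if fixed programs map each into the other. The programs may read numerical parameters, but not the pole or any set parameters. All the clauses above preserve equivalence.

**Lemma 2.** For every φ there is a number s_φ lying in ⊖_D|φ|_D ⇒ |φ|_D for all poles and all parameters.

*Proof.* If f∈X⇒Y, then f^♭ = λu.λk.u(λx.k(fx)) lies in ⊖_D X ⇒ ⊖_D Y. For any value of the form ⊖_D Y, take s = λu.λk.u(λv.vk). For ⊥, take λu.u·id. For the remaining cases put

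s_{φ∧ψ} = λu.⟨s_φ((λp.p₀)^♭u), s_ψ((λp.p₁)^♭u)⟩,

s_{φ→ψ} = λu.λx.s_ψ((λf.fx)^♭u).

The last program also works for a numerical ∀x ψ. For a uniform ∀x ψ, use s_ψ; this works because ⊖_D preserves inclusion. ∎

Consequently, if f∈X⇒|ψ|_D, then f* = λu.s_ψ(f^♭u) lies in ⊖_D X ⇒ |ψ|_D. The same holds with any ⊖_D Y in place of |ψ|_D. So when computing an element of such a set, we may treat an input from ⊖_D X as an input from X. We call this *unpacking*.

**Lemma 3.** The axioms of classical quantified S4 without identity are valid, and its rules preserve validity.

*Proof.* For fixed D, the clauses for ∧, → and ∀ are the usual realizability clauses. The usual realizers of their axioms and rules in minimal logic do not depend on D. For instance, ∀x φ → φ(t) is realized by λf.ft with numerical quantifiers, and by id with uniform ones.

For ∃-introduction, follow the usual realizer by η. For ∃-elimination, unpack first. Since |¬¬φ|_D = ⊖_D|φ|_D, the number s_φ realizes ¬¬φ→φ. This gives classical logic.

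After unpacking, the modal axioms K, T and 4 follow respectively from these facts:

- If f∈G(φ→ψ) and g∈G(φ), then fg∈G(ψ).
- G(φ) ⊆ |φ|_D.
- If g∈G(φ), then ηg∈G(□φ).

The last fact also gives necessitation. ∎

Say that φ *holds* if |φ|_∅ is nonempty. Valid formulas hold for all parameters.

**Lemma 4.** An atom α holds if and only if [α]_∅ is nonempty. The formula ⊥ does not hold. Holding commutes with the classical connectives and quantifiers.

*Proof.* The set ⊖_∅ X is ℕ if X is nonempty, and is empty otherwise. This handles atoms and ∃. The cases ⊥ and ∧ are immediate.

It also follows that s_ψ0 ∈ |ψ|_∅ whenever ψ holds. So if ψ holds or φ does not, then λx.s_ψ0 ∈ |φ→ψ|_∅. If every instance of ψ holds, then λn.s_ψ0 ∈ |∀x ψ|_∅; in the uniform case use s_ψ0. The converses are immediate. ∎

**Lemma 5.** Use numerical quantifiers. Suppose a partial recursive function t satisfies t(e,n,q,m) ∈ G(T(e,n,q) ∧ U(q,m)) whenever T(e,n,q) and U(q,m) are true. Then ECT has a realizer that is independent of φ and its parameters.

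*Proof.* By unpacking, we may assume that we are given r∈G(∀n∃m □φ). Put

X_n = {⟨m,g⟩ : g∈G(φ(n,m))}.

*Step 1.* For every pole D we have

rn ∈ ⊖_D ⋃_m ({m}×⊖_D G(φ(n,m))).

Unpacking twice and applying η gives a fixed program F with F(rn)∈⊖_D X_n for all D. By Lemma 1, the index c = λn.F(rn)·id satisfies cn∈X_n for all n.

*Step 2.* Let e = λn.(cn)₀. Let q(n) be the code of the computation of e on input n, found by search. Put

w = λn.η⟨en, η⟨q(n), ⟨t(e,n,q(n),en), η((cn)₁)⟩⟩⟩.

Then w∈G(θ(e)). Hence η⟨e,ηw⟩ ∈ |∃e □θ(e)|_D for every D. ∎

## 3. Arithmetic: proof of Theorem B

Let [s=t]_D = {k : s=t}. True equations are realized by η0, and Leibniz's law by (λx.id)*. The axiom ¬(x+1=0) is realized by λu.u0, and injectivity of successor by id.

For induction, suppose a∈|φ(0)|_D and f∈|∀n(φ(n)→φ(n+1))|_D. Compute v₀=a and v_{n+1}=f·n·v_n. By induction on n, we have v_n∈|φ(n)|_D.

By Lemmas 3 and 5, every theorem of EA + ECT is therefore valid. By Lemma 4, every valid arithmetical sentence is true.

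Now take 𝒫=𝒫₀, enumerated as D₀=∅, D₁=ℕ and D_{k+2}=ℕ∖{k}. For each modal formula φ, the relation g∈|φ|_{D_i} is an *arithmetical formula* in g, i and the free variables of φ. Indeed, the clause for □ merely quantifies over the index of a pole.

For each fixed formula, the arguments above use only elementary recursion theory and induction on such relations. Thus:

(∗) For every theorem of EA + ECT, there is a specific number that PA proves to witness its validity.

For each arithmetical sentence σ, PA also proves that |σ|_∅ is nonempty if and only if σ. Hence **EA + ECT is conservative over PA**.

For the rest of Theorem B we need to realize true sentences. We adapt Krivine's enumeration strategy ([K]; see also [GM]).

**Lemma 6.** For every arithmetical sentence σ there is a number r such that, if σ is true, then r0∈|σ|_D for every D⊆ℕ. For D ranging over 𝒫₀, this implication is provable in PA.

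*Proof.* The sentence σ is PA-equivalent to ¬ψ, where ψ is

∀x₁∃y₁…∀x_k∃y_k M,

with k≥1 and M an equation. By soundness it suffices to realize ¬ψ when ψ is false.

Enumerate the sequences of length at most k primitive recursively and without repetition as t₀, t₁, …, with each sequence after its proper initial segments. Thus t₀ is empty.

A *table* is a nonempty list τ of pairs. Its i-th entry is written ⟨y(t_i),u(t_i)⟩, and we say that t_i is *listed*. For a listed sequence t=(n₁,…,n_j), obtain ψ_t from ψ by deleting the first 2j quantifiers and substituting n_i for x_i and y(n₁,…,n_i) for y_i. Given D, call τ *correct* if u(t)∈|ψ_t|_D for every listed t.

By the recursion theorem, define a program Q, independent of D, as follows.

1. If ψ_t is a false equation for some listed t of length k, let Qτ = u(t)·0 for the first such t.
2. Otherwise, let t⌢n be the first unlisted sequence, and let Qτ = (u(t)·n)·(λp.Q(τ⌢p)).

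Call τ *bad* if it is correct but Qτ∈D fails.

In case 1, a correct table has u(t)∈⊖_D∅ = ℕ⇒D, so it is not bad. In case 2, a correct table has

u(t)·n ∈ ⊖_D {p : τ⌢p is correct}.

So if no extension τ⌢p is bad, then τ is not bad.

Suppose there is a bad table. Extend it repeatedly, each time by the least p that keeps it bad. This defines y(t) for every t. Case 1 never applies to these tables, so the values y(t) give Skolem functions for ψ. Thus ψ is true.

Therefore, if ψ is false, no table is bad. The program that sends u to the value of Q on the one-entry table (⟨0,u⟩) then lies in |¬ψ|_D.

For D=D_i, badness is arithmetical in i. So is the sequence of least bad extensions, and its totality follows by induction. Hence the proof goes through in PA. ∎

By Lemma 6, statement (∗) extends to EA + ECT + Γ, with PA + Γ in place of PA. This proves Theorem B(1).

The model of [RW, §8] is the case where every subset of ℕ is a pole. Its clauses differ from ours only in the coding of pairs, in using ⊖_D∅ ≡ D for ⊥, and in taking ∨ as primitive. None of these changes the values up to equivalence. So Lemmas 4 and 6 prove Theorem B(2). ∎

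## 4. Set theory: proof of Theorem A

We work in ZF, with 𝒫=𝒫₀ and uniform quantifiers. Each formula is treated separately, so no truth predicate is needed.

The construction modifies McCarty's realizability universe [M] by letting membership depend on the pole. It is a realizability counterpart of Flagg's Boolean-valued universe in [F2]. Bare consistency of EZF + ECT might also be obtainable by composing the interpretation of [F2] with [M], though I have not seen this carried out. The use of two membership relations goes back to Friedman [Fr].

### 4.1 Names

A *name* is, recursively, a set of triples (D,k,x), where D∈𝒫, k∈ℕ and x is a name. Let dom a be the set of third coordinates of a, and let

a_D(x) = {k : (D,k,x)∈a}.

A name a is *stable* if a_D(x) is independent of D and every member of dom a is stable. In the *full model*, quantifiers range over all names. In the *stable model*, they range over stable names. We treat both models together.

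By recursion on the larger of the ranks of a and b, define sets Eq(a,b) ⊆ ℕ through

I_D(x,b) = ⋃_{y∈dom b} (b_D(y)×Eq(x,y)),

Sub_D(a,b) = ⋂_{x∈dom a} (a_D(x) ⇒ ⊖_D I_D(x,b)),

Eq(a,b) = ⋂_{D∈𝒫} (Sub_D(a,b)×Sub_D(b,a)).

Add an auxiliary relation symbol ε, and put

[x ε a]_D = a_D(x),  [x∈a]_D = I_D(x,a),  [a=b]_D = Eq(a,b).

Unpacking and η show that the two sides of each formula below have equivalent values. So both formulas are valid:

(1) x∈b ↔ ∃y (y ε b ∧ x=y),

(2) a=b ↔ □(∀x (x ε a → x∈b) ∧ ∀x (x ε b → x∈a)).

In the stable model, I_D(x,b) does not depend on D. Thus k∈I_D(x,b) implies ηk∈G(x∈b), and so Stab(x∈y) is valid there.

### 4.2 Identity and axioms I–III

For every formula φ, the following are valid:

(3) ∀x (∀y (y ε x → φ(y)) → φ(x)) → ∀x φ(x),

(4) □∀x (□∀y (y ε x → φ(y)) → φ(x)) → □∀x φ(x).

For (3), use the recursion theorem to find R with Rf ≃ f((λj.Rf)*). Let f realize the hypothesis at D. We show by induction on the rank of a that Rf∈|φ(a)|_D.

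If a_D(b) is nonempty, then b has lower rank than a. So λj.Rf ∈ a_D(b)⇒|φ(b)|_D for every name b. Therefore (λj.Rf)* lies in |∀y (y ε a → φ(y))|_D. Applying f completes the induction.

For (4), unpack the hypothesis to obtain a single f that works at every pole. Choose R with Rf ≃ f(η((λj.Rf)*)). The same induction, carried out at all poles simultaneously, gives Rf∈G(φ(a)) for all a. Then η(Rf) realizes the conclusion.

By Lemma 3, we may now reason from (1)–(4) inside quantified S4.

*Symmetry and stability.* By (2), identity is symmetric, and a=b implies □(a=b).

*Reflexivity.* Suppose □∀y (y ε a → y=y). Then □∀y (y ε a → y∈a) by (1), so a=a by (2). Now apply (4). In particular, y ε a implies y∈a.

*Transitivity.* Apply (4) to the formula φ(b) given by ∀a∀c (a=b ∧ b=c → a=c). Assume □∀y (y ε b → φ(y)), a=b and b=c.

If x ε a, then (1) and (2) give y ε b and z ε c with x=y and y=z. By φ(y) we have x=z, so x∈c. Symmetrically, x ε c implies x∈a. Our three assumptions are equivalent to boxed formulas, so these conclusions may be boxed. Thus a=c by (2).

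*Leibniz's law.* By (1), (2) and transitivity, identity is a congruence for ∈. Leibniz's law for formulas without ε follows by induction on the formula. The step for □ uses a=b → □(a=b).

Axiom I follows from (2), because ε implies ∈. For φ without ε, formula (1) and Leibniz's law give

(5) ∀y∈x φ ↔ ∀y (y ε x → φ),  ∃y∈x φ ↔ ∃y (y ε x ∧ φ).

So II and III follow from (3) and (4).

### 4.3 Axioms IV–VII, IX and X

Because quantifiers are uniform, a witness for an existential quantifier need not be computed. It suffices to define the witness from the parameters and to realize the matrix by a fixed program. Formally, Lemma 3 remains true if symbols for definable operations on names are added. We never apply Leibniz's law inside such symbols.

For a set A of names, let A⁺ = 𝒫×{0}×A. This name is stable if all members of A are. If x∈A, then η0∈G(x ε A⁺).

**Comprehension.** In the full model, define b by

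b_D(x) = a_D(x)×|φ(x)|_D.

This defines a set, because dom b ⊆ dom a. By unpacking, x ε b ↔ x ε a ∧ φ(x) is valid. By (1) and Leibniz's law, so is z∈b ↔ z∈a ∧ φ(z). Generalization and necessitation give VI.

In the stable model, put b_D(x) = a_D(x)×G(φ(x)). This is a stable name, and the same argument gives VI for □φ.

**Pairing and union.** Let c={a,b}⁺ and d=(⋃_{v∈dom a} dom v)⁺. Then a∈c and b∈c are valid. By unpacking, v ε a ∧ z ε v → z ε d is valid. Hence so is v∈a ∧ z∈v → z∈d.

Apply comprehension to c and d to obtain IV and V. In the stable model, the formulas u=a ∨ u=b and ∃v∈a z∈v are equivalent to their necessitations, so restricted comprehension suffices.

**Power set.** Given a, let B be the set of names of the model whose domain is included in dom a. For a name z, define

z′ = {(D,k,x) : D∈𝒫, x∈dom a, k∈I_D(x,z)}.

In either model z′∈B. By unpacking, the following are valid:

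x ε z′ → x∈z,  x ε a ∧ x∈z → x ε z′.

Reason inside the logic. Suppose z⊆a and y ε z. Then y=x for some x ε a. Hence x∈z, so x ε z′, and therefore y∈z′.

It follows by (2) that □(z⊆a) implies z=z′, and hence implies z∈B⁺. Comprehension on B⁺ with the boxed formula □(z⊆a) gives VII.

**Collection.** Given u, Collection in ZF provides a least ordinal α with the following property. For all y∈dom u, D∈𝒫 and k∈ℕ, if k∈|φ(y,z)|_D for some name z of the model, then this is so for such a name in V_α.

Let c=A⁺, where A is the set of names of the model in V_α. The formula

y ε u ∧ ∃z φ(y,z) → ∃z (□(z ε c) ∧ φ(y,z))

is valid. To see this, unpack both hypotheses. The first ensures that y∈dom u, and the second gives a number k∈⋃_z|φ(y,z)|_D. Return η⟨η(η0),k⟩.

By (5) and necessitation we obtain

∃c □∀y∈u (∃z φ → ∃z (□(z∈c) ∧ φ)).

This implies both IX and X.

### 4.4 Infinity and ECT

Define distinct stable names

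ν_n = {(D,m,ν_m) : D∈𝒫, m<n}.

Interpret ω by {(D,n,ν_n) : D∈𝒫, n∈ℕ}. By (5) and unpacking,

(6) |∀x∈ω φ|_D ≡ ⋂_n ({n}⇒|φ(ν_n)|_D),  |∃x∈ω φ|_D ≡ ⊖_D ⋃_n ({n}×|φ(ν_n)|_D).

Thus quantifiers bounded by ω behave as numerical quantifiers.

Since ν₀ is empty, Z(ν₀) is valid. From n we can compute realizers, working at all poles, of

ν_n ε ν_{n+1},  ∀v (v ε ν_n → v ε ν_{n+1}),  ∀v (v ε ν_{n+1} → v ε ν_n ∨ v=ν_n).

For the last formula, unpack the hypothesis to get m≤n, and test whether m=n. By (1) and necessitation, we can therefore compute from n an element of G(Suc(ν_n,ν_{n+1})). By (6), Ind(ω) is valid.

Axiom I implies

Ind(u) ∧ Z(y) → y∈u,  Ind(u) ∧ y∈u ∧ Suc(y,z) → z∈u.

Given a realizer of Ind(u) at D, we iterate the realizers of these two formulas to compute, from n, a realizer of ν_n∈u at D. By (6), this proves VIII.

Let Φ_f be the formula for the graph of a primitive recursive function f. From n₁,…,n_l we can compute an element of

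G(Φ_f(ν_{n₁},…,ν_{n_l},ν_{f(n₁,…,n_l)})).

This follows by induction on the definition of f. Its finitely many defining clauses are provable from the axioms already validated, so they have fixed realizers. Apply these along the computation of f, using the realizers of Z(ν₀), Suc(ν_n,ν_{n+1}) and ν_n∈ω.

In particular, true instances of T∧U have computable realizers. By (6) and Lemma 5, ECT is valid in both models.

### 4.5 Failures of stability

If G(χ) is empty for a sentence χ, then λu.u0 realizes ¬□χ at every pole. So it suffices to show that the sentence under the outer box of Stab is not valid.

*Membership, in the full model.* Let a={(∅,0,ν₀)}. Then ν₀∈a holds. But I_D(ν₀,a) is empty for every nonempty pole D, so G(ν₀∈a) is empty by Lemma 1. Hence □(ν₀∈a) does not hold. By Lemma 4, ∀x∀y (x∈y → □(x∈y)) is not valid. So ¬Stab(x∈y) is valid.

*Nonmembership, in both models.* For i=0,1, let a_i=𝒫×{i}×{ν₀}. The sets

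J_i = I_D(ν₀,a_i) = {i}×Eq(ν₀,ν₀)

are nonempty and disjoint. Since ν₀∉a_i does not hold, G(ν₀∉a_i) is empty.

Suppose r∈G(∀x∀y (x∉y → □(x∉y))), and let t=λu.u·id. Whenever a pole D includes J_i, we have t∈|ν₀∉a_i|_D. Then rt∈⊖_D∅, so rt0∈D.

Taking D=ℕ shows that rt0 has a value j. Choose i with j∉J_i, and take D=ℕ∖{j}. This gives a contradiction. So ¬Stab(x∉y) is valid.

We have shown that ZF proves the validity of each theorem of either theory in Theorem A, in the corresponding model. Since ⊥ is not valid, Theorem A(2) follows.

### 4.6 Conservativity over ZF

We use the standard extensional reading of set theory (cf. [Fr]). Write x r y for

∃p∈r ∀v (v∈p ↔ v=x ∨ v=y).

This relation is symmetric. Call r a *bisimulation* if x r y always implies ∀x′∈x ∃y′∈y (x′ r y′). Let x≈y mean that x r y for some bisimulation r. Let x∈′y mean ∃z∈y (x≈z). The translation σ^≈ replaces = by ≈ and ∈ by ∈′.

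EZF proves

(7) x≈y ↔ ∀u∈x (u∈′y) ∧ ∀u∈y (u∈′x).

The forward direction is immediate. For the converse, X and VI give sets of bisimulations containing a witness for each member of x and each member of y. The union of these bisimulations, with a pair {x,y} adjoined, is a bisimulation.

By (7) and II, ≈ is an equivalence relation and a congruence for ∈′. So translated formulas respect ≈, and (7) gives translated extensionality.

The translations of ∈-induction, pairing, union, separation, infinity and collection now follow directly from II, IV, V, VI, VIII and X.

For power set, suppose z is a subset of a in the translated sense. By VI there is z′ with □∀x (x∈z′ ↔ x∈a ∧ x∈′z). Then z′≈z and □(z′⊆a). So z′ belongs to the set given by VII.

Thus ZF ⊢ σ implies EZF ⊢ σ^≈.

For the converse, work in the full model and define recursively

val(a) = {val(x) : a_∅(x) ≠ ∅}.

Every set s is the value of a name, namely of the name defined recursively by š = {ť : t∈s}⁺.

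By (1), (2), Lemma 4 and induction on rank, if a=b holds then val(a)=val(b). Consequently

val(a) = {val(x) : x∈a holds}.

Since (7) holds, induction on the rank of val(a) shows that a≈b holds if and only if val(a)=val(b). It follows that a∈′b holds if and only if val(a)∈val(b).

By Lemma 4 and the surjectivity of val, ZF proves, for each sentence σ, that σ^≈ holds if and only if σ. If the theory of Theorem A(1) proves σ^≈, then ZF proves that σ^≈ holds. Hence ZF proves σ. ∎

## 5. Proof of Theorem C

We use a modal version of realizability with truth. Keep the arithmetical semantics with 𝒫=𝒫₀, but change the clause for □ to

|□φ|_D = ⊖_D G⁺(φ),  where G⁺(φ) = {g : □(φ ∧ g∈G(φ))}.

Membership in these sets is now expressed by formulas of EA. Lemmas 1 and 2 are provable in EA for such sets.

EA proves that every Σ₁ formula implies its necessitation. For equations this follows from Leibniz's law, and ∃x□χ → □∃xχ is a theorem of the logic. Consequently, for any partial recursive expression t:

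(†) If 𝒯 ⊢ χ → (φ ∧ t∈G(φ)), then 𝒯 ⊢ □χ → t∈G⁺(φ).

Indeed, assume □χ. Then t has a value y, and so □(t=y). Now necessitate the theorem χ ∧ t=y → φ ∧ y∈G(φ).

We claim that every theorem of 𝒯 has a specific realizer, provably in 𝒯. The nonmodal axioms and rules are treated as before. The remaining cases are as follows.

- **Axiom T.** We have G⁺(φ)⊆G(φ).
- **Necessitation.** Apply (†) with χ trivial, using that φ itself is a theorem of 𝒯.
- **Axiom K.** Apply (†) with χ the formula (φ→ψ) ∧ f∈G(φ→ψ) ∧ φ ∧ g∈G(φ). It shows that f∈G⁺(φ→ψ) and g∈G⁺(φ) imply fg∈G⁺(ψ).
- **Axiom 4.** The formula g∈G⁺(φ) is boxed, and it implies □φ ∧ ηg∈G(□φ). By (†), it implies ηg∈G⁺(□φ).
- **ECT.** Let χ be r∈G(∀n∃m □φ). Repeat the proof of Lemma 5 with G⁺ in the definition of X_n. It computes e and w from r such that χ implies w∈G(θ(e)). Moreover, χ implies θ(e), because (cn)₁∈G⁺(φ(n,en)) implies □φ(n,en). By (†), r∈G⁺(∀n∃m □φ) implies w∈G⁺(θ(e)). So η⟨e,ηw⟩ realizes the conclusion.

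The last argument uses only EA. It also gives a realizer of ECT⁻, since EA proves that each instance of ECT implies the corresponding instance of ECT⁻. This proves the claim.

Suppose 𝒯 proves the sentence ∃m □φ(m). As in Step 1 of Lemma 5, its realizer yields a closed expression t with

𝒯 ⊢ t ∈ {⟨m,g⟩ : g∈G⁺(φ(m))}.

By Theorem B, PA proves that t is defined. So t really has a value ⟨m,g⟩, and 𝒯 proves that it has this value. Therefore 𝒯 ⊢ □φ(m).

For the disjunction property, apply this to ∃m □((m=0 ∧ φ) ∨ (m=1 ∧ ψ)). ∎

## 6. Proof of Theorem D

Write H for HA + CT₀. We use two standard facts [Sh, FF]: EA proves C^□ ↔ □C^□ for every arithmetical C, and Gödel's translation carries derivations in HA to derivations in EA. The translation of an instance of CT₀ is thus equivalent to a boxed instance of ECT. So H ⊢ A implies EA + ECT ⊢ A^□.

For the converse, fix A. We may assume that A contains no ∨, since ∨ is definable from ∃, ∧ and → in HA.

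We repeat the construction *intuitionistically, inside H*, using many-valued programs that can consult the subformulas of A. Using an oracle to make formulas self-realizing is an idea of Goodman [G78].

### 6.1 Many-valued programs

List the subformulas of A as C₁,…,C_l, coding the free variables of each by one variable. Let B(x) be ⋀_{i=1}^{l} (x₀=i → C_i(x₁)). Then B(0) holds, and B(⟨i,z⟩) ↔ C_i(z).

A formula is *positive* if it is built from equations and formulas B(t) using ∧, ∃, ∀, and implications whose antecedent is an equation. We now write {c}(j) for ordinary Kleene application. Let W(c) be the positive formula

∀j∃v ({c}(j)=v ∧ B(v)).

**Lemma 7.** In H, every positive formula is equivalent to one of the form ∃y W(t), where t is primitive recursive in y and the free variables.

*Proof.* For B(s), use an index of the constant function with value s. For an equation, use an index of the zero function if the equation is true, and of the empty function otherwise. For an implication with an equation as antecedent, use the zero function when the antecedent is false, and the given index otherwise.

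For ∃, pair the witnesses. For ∧, pair the witnesses and interleave the two functions.

For ∀, the schema CT₀ shows that ∀n∃y W(t(n,y)) is equivalent to ∃c W(t′(c)), where

{t′(c)}(⟨n,j⟩) ≃ {t(n,{c}(n))}(j). ∎

Define the positive formula

P_a(x) := ∃y∀j∃v ({a}(⟨x,y,j⟩)=v ∧ B(v)).

By Lemma 7 and the s-m-n theorem, every positive predicate of x is equivalent to some P_a(x), with a primitive recursive in the parameters.

Now redefine application: the *values* of e·x are the numbers y with P_e(⟨x,y⟩). Every positive relation, and in particular every partial recursive function, is then given by a program.

The values of a compound expression are obtained by choosing values of its parts. Being a value of a given expression is a positive condition. We can therefore take λx.t to be a single index, primitive recursive in the other variables, such that (λx.t)·x has the same values as t.

Read t∈Y as "t has a value, and all its values lie in Y". Define ⇒ and ⊖_D accordingly. The two rules used to check programs in §2 remain correct:

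- If t∈X⇒Y and u∈X, then tu∈Y.
- If t∈Y for every x∈X, then λx.t∈X⇒Y.

### 6.2 Poles and extraction

Take as poles the sets

D_{a,b} = {k : P_a(k) → P_b(k)}.

They are indexed by numbers, so all values |φ|_D are arithmetically definable. Every set defined by an implication between positive formulas, with parameters, is a pole. In particular, ∅, ℕ and {k : s=t} are poles.

Call X *closed* if it is the intersection of the poles that include it. Any definable intersection of poles is closed, and so is any definable intersection of closed sets. We also have three closure properties.

- If Y is closed, then X⇒Y is closed. It is the intersection of the poles {e : e·x has a value} and {e : P_e(⟨x,y⟩) ∧ P_a(y) → P_b(y)}, taken over x∈X, y∈ℕ and D_{a,b}⊇Y.
- If X and Y are closed, then X×Y is closed. Intersect the poles {k : k₀∈D} for D⊇X and the poles {k : k₁∈D} for D⊇Y.
- If every Y_m is closed, then ⋃_m ({m}×Y_m) is closed. Intersect the poles {k : k₀=m → k₁∈D} for m∈ℕ and D⊇Y_m.

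Hence all the sets |φ|_D and G(φ), and the sets X_n of Lemma 5, are closed. Lemma 1 is replaced by the following.

**Lemma 8.** If X is closed and u∈⊖_D X for every pole D, then u·id∈X.

*Proof.* The pole ℕ shows that u·id has a value. If D⊇X, then id∈X⇒D, so every value of u·id lies in D. Since X is closed, every value lies in X. ∎

### 6.3 Soundness in H

The proofs of Lemmas 2 and 3, and the verification of the arithmetical axioms in §3, are intuitionistic and apply to the new programs.

For the induction axiom, the values on input n are the last entries of the sequences v₀,…,v_n in which v₀=a and each v_{i+1} is a value of f·i·v_i. This is a positive condition. Induction on n shows that there is a value and that all values lie in |φ(n)|_D.

For ECT, Step 1 of Lemma 5 and Lemma 8 give F(rn)·id∈X_n for all n. By CT₀, there is an ordinary index c such that

for every n, {c}(n) is defined and is a value of F(rn)·id.

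This condition on r and c is *positive*. So there is a single many-valued program whose values on r are exactly these indices c.

For each such c, Step 2 computes a realizer of the conclusion of ECT. In that step, c and e are ordinary indices and q(n) codes an ordinary computation. Composing the two programs realizes ECT.

Thus H proves the validity of each theorem of EA + ECT.

### 6.4 Recovering truth

Put ⟦C⟧=G(C^□). Lemma 8 and η give G(□φ)≡G(φ). The validity of C^□↔□C^□ gives |C^□|_D≡⊖_D⟦C⟧. Using these facts, unpacking and Lemma 8, we obtain:

- ⟦s=t⟧ ≡ {k : s=t}, and ⟦⊥⟧=∅;
- ⟦C∧C′⟧ = ⟦C⟧×⟦C′⟧;
- ⟦∃m C⟧ ≡ ⋃_m ({m}×⟦C(m)⟧);
- ⟦∀n C⟧ ≡ ⋂_n ({n}⇒⟦C(n)⟧);
- ⟦C→C′⟧ ≡ ⋂_D (⊖_D⟦C⟧ ⇒ |C′^□|_D) ≡ ⟦C⟧⇒⟦C′⟧.

We prove two statements in H by induction on the subformulas C of A, suppressing the programs that witness these equivalences.

1. If ⟦C⟧ is inhabited, then C.
2. There is an expression t_C in the free variables of C such that C implies t_C∈⟦C⟧.

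Atoms, ⊥ and ∧ are immediate.

For ∀n C, statement 1 follows by applying a realizer to each n. For statement 2, take λn.t_C.

For C→C′, suppose f∈⟦C⟧⇒⟦C′⟧ and C is true. Then f·t_C has a value in ⟦C′⟧, so C′ is true. This proves statement 1. For statement 2, take λx.t_{C′}. It works because any x∈⟦C⟧ shows that C is true, and hence that C′ is true.

For ∃m C, statement 1 is immediate. For statement 2, take an expression whose values are the pairs ⟨m,g⟩ such that C(m) is true and g is a value of t_C(m). This is a positive condition, since B expresses C.

Finally, suppose EA + ECT ⊢ A^□. By §6.3, H proves that ⟦A⟧ is inhabited. By statement 1, H ⊢ A. ∎
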